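# The flux plateau of disordered TASEP by random rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sly proved that the flux of TASEP with i.i.d. non-constant jump rates is constant on an explicit interval of densities around 1/2. We give a simpler proof, which also doubles the interval. We give each bond a length equal to its mean crossing time and round the sites to integers after a uniform random shift. This compares the disordered process directly with the homogeneous process at density 1/2.

## 1. Introduction

In TASEP with disorder, a particle at $i\in\mathbb Z$ jumps to $i+1$ at rate $\alpha(i)$ if that site is empty. The rates are i.i.d. with essential infimum $r>0$. Put
$$\mu=\frac1r-\mathbb E\Big[\frac1{\alpha(0)}\Big],$$
which is positive unless the rates are constant. Let $J(t)$ be the number of jumps from $-1$ to $0$ by time $t$. The flux $f(\rho)$ is the limit in probability of $J(t)/t$ when the initial configuration has asymptotic density $\rho$ on both half-lines [1, §2.1].

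**Previous results.** Seppäläinen [8] proved the existence of the flux and a variational formula for it. Tripathy and Barma [11] predicted a plateau around $\rho=1/2$; see also Krug [4]. Bahadoran and Bodineau [1] proved this by renormalization for dilute disorder under a tail assumption, and found the exact width in the dilute limit. Sly [10] proved, for every disorder law, that
$$f(\rho)=r/4\qquad\text{if }|\rho-\tfrac12|\le \mu r/4 .$$
To my knowledge, his is the simplest existing proof and gives the widest interval known for general disorder.

**Theorem.** *For almost every $\alpha$, every $\rho$ with $|\rho-\frac12|\le\mu r/2$, and every initial configuration of density $\rho$, we have $J(t)/t\to r/4$ in probability. That is,*
$$f(\rho)=\frac r4\qquad\text{for all }\rho\in\Big[\frac12-\frac{\mu r}2,\ \frac12+\frac{\mu r}2\Big].$$

This contains Sly's theorem. The half-width $\mu r/2$ cannot be replaced by a larger universal multiple of $\mu r$, because $\mu r$ can be arbitrarily close to 1.

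**What is new.** Sly adds independent weights to a last passage model to make it homogeneous, and estimates the added weight along the maximal path. To get from this estimate to the flux he uses:

- the shape theorem for the disordered model [8];
- Rost's explicit homogeneous limit shape [7];
- the variational formula for $f$ [8], followed by an optimization over directions.

The proof below needs none of these steps and quotes no result about the disordered model. The bound $f\ge r/4$ follows from one finite-time inequality, proved by induction in Section 3, and the fact that ordinary TASEP has flux $1/4$ at density $1/2$.

The idea is to change the lattice. Give bond $i$ the length $r/\alpha(i)\le1$. This shrinks space by the factor $1-\mu r$, so density $\frac12-\frac{\mu r}2$ becomes density $\frac12$. Random rounding turns each length into 0 or 1 without changing its mean. The bonds of length 0 disappear, and the others carry a homogeneous TASEP. By convexity, rounding can only delay the particles on average.

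Comparing with the homogeneous rate-$r$ process is Sly's strategy. Convexity comparisons are classical for queues [6] and percolation [2], and rounding with a common uniform shift is the device of systematic sampling [5]. The new step is to use them to delete bonds.

## 2. Standard preliminaries

Rescale time so that $r=1$. Put $s_i=1/\alpha(i)\in(0,1]$ and $p=\mathbb E s_0=1-\mu$. The interval in the theorem is then $[p/2,\,1-p/2]$. Define $S:\mathbb Z\to\mathbb R$ by
$$S(0)=0,\qquad S(i+1)-S(i)=s_i .$$
Almost surely, $S(i)/i\to p$ as $i\to\pm\infty$, and for every $c>1$ both half-lines contain arbitrarily long runs of bonds with rates at most $c$. Fix such an environment. From now on, expectations are taken with the environment fixed.

Label the particles from right to left, so that their initial positions satisfy $x_{j+1}<x_j$ for $j\in\mathbb Z$. Density $\rho\in(0,1)$ means that $x_j/j\to-1/\rho$ as $j\to\pm\infty$.

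Let $T(i,j)$ be the first time at which particle $j$ is at or beyond site $i$. Thus $T(i,j)=0$ for $i\le x_j$. Particle $j$ can leave $i$ once it has arrived there and particle $j-1$ has reached $i+2$. So the process is constructed from independent mean-one exponential variables $W(i,j)$ by
$$T(i+1,j)=s_iW(i,j)+\max\{T(i,j),\,T(i+2,j-1)\},\qquad i\ge x_j. \tag{1}$$
Write $T_n=T(0,n)$. Up to a fixed shift of labels, these are the jump times of $J$. Hence $J(t)/t\to1/4$ in probability if and only if $T_n/n\to4$ in probability.

Each step in unrolling (1) lowers one of $j$ and $i+j$ by one and leaves the other unchanged. The unrolling stops when $i+j\le x_j+j$. Since $x_j+j\sim-(1/\rho-1)j$, it always has finite depth, and from $(0,n)$ the depth is at most $Cn$ for $n\geq1$. Thus $T_n$ is a maximum of at most $2^{Cn}$ sums, each of at most $Cn$ independent exponentials of mean at most one. It follows that $\mathbb E e^{T_n/2}\le4^{Cn}$, so $T_n/n$ is uniformly integrable.

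We use two classical facts about TASEP with **all rates equal to one**.

**(A)** From any configuration of density $1/2$, $J(t)/t\to1/4$ in probability. This is the formula $f(\rho)=\rho(1-\rho)$; see, for example, [9, Theorem 2.2] with the slow rate set to 1. By uniform integrability, $\mathbb E T_n/n\to4$ for this process.

**(B)** On $N$ sites, with entry on the left and exit on the right also at rate one, the stationary current $q_N$ tends to $1/4$ as $N\to\infty$ [3].

Fact (B) is used only for the easy bound $f\le r/4$, which Sly quotes from [1, Proposition 2.1].

## 3. The rounding lemma

**Lemma.** *Suppose $s_i\in(0,1]$ and $S(i)\to\pm\infty$ as $i\to\pm\infty$. Let $(x_j)$ and $(y_j)$ be configurations with densities in $(0,1)$ such that $y_j\le S(x_j)$ for all $j$. Let $T$ be the arrival times (1), and let $G$ be the arrival times of rate-one TASEP started from $(y_j)$. Then*
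$$\mathbb E\,T(0,n)\le\mathbb E\,G(0,n)\qquad\text{for all }n.$$

*Proof.* Let $U$ be uniform on $[0,1)$ and independent of $W$. Put
$$\phi(i)=\lfloor S(i)+U\rfloor,\qquad b_i=\phi(i+1)-\phi(i)\in\{0,1\}.$$
Then $\phi(0)=0$. Also $\mathbb E b_i=s_i$, because $\mathbb E\lfloor a+U\rfloor=a$ for every real $a$.

For each $k\in\mathbb Z$ there is exactly one $i$ with $\phi(i)=k$ and $b_i=1$. Give the bond $(k,k+1)$ the waiting times $W(i,\cdot)$. Conditionally on $U$, these are independent mean-one exponentials, so we may use them to construct $G$.

Set $H(i,j)=G(\phi(i),j)$. We claim that
$$H(i+1,j)\ge b_iW(i,j)+\max\{H(i,j),\,H(i+2,j-1)\},\qquad i\ge x_j. \tag{2}$$
Let $k=\phi(i)$, and note that $k\ge\lfloor S(x_j)\rfloor\ge y_j$. Recall that $G$ is nondecreasing in its first argument.

- If $b_i=1$, then $\phi(i+2)\le k+2$. So (2) follows from the recursion
$$G(k+1,j)=W(i,j)+\max\{G(k,j),\,G(k+2,j-1)\}.$$
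- If $b_i=0$, then $\phi(i+2)\le k+1$. So (2) follows from $G(k,j)\ge G(k+1,j-1)$, which holds because particle $j-1$ is always ahead of particle $j$.

Now average (2) over $U$. An average of maxima is at least the maximum of the averages, so $\bar H=\mathbb E[H\mid W]$ satisfies
$$\bar H(i+1,j)\ge s_iW(i,j)+\max\{\bar H(i,j),\,\bar H(i+2,j-1)\},\qquad i\ge x_j.$$
This is (1) with an inequality, and $\bar H(i,j)\ge0=T(i,j)$ for $i\le x_j$. Induction on the depth of the recursion gives $T\le\bar H$. Since $H(0,n)=G(0,n)$, taking expectations proves the lemma. ∎

## 4. Proof of the theorem

We may assume $p/2\le\rho\le1/2$. Indeed, exchanging particles with holes and reflecting by $i\mapsto-1-i$ replaces $\rho$ by $1-\rho$. It preserves $J$ and the two properties of the environment fixed in Section 2.

**The flux is at least 1/4.** We show that
$$\limsup_{n\to\infty}\mathbb E T_n/n\le4. \tag{3}$$
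Choose $\theta\in[0,1]$ with $p+\theta(1-p)=2\rho$. By (1), replacing each $s_i$ by $s_i+\theta(1-s_i)$ can only increase $T_n$. So in proving (3) we may assume $p=2\rho$, and then $S(x_j)/j\to-2$.

Thus the points $S(x_j)$ have density $1/2$. Move them left to distinct integers by setting
$$y_j=\min_{k\le j}\big(\lfloor S(x_k)\rfloor+k\big)-j .$$
The expression in parentheses is $-k+o(|k|)$ as $k\to\pm\infty$. The minimum therefore exists and equals $-j+o(|j|)$. Hence
$$y_{j+1}<y_j,\qquad y_j\le S(x_j),\qquad y_j/j\to-2 .$$
So $(y_j)$ is a configuration of density $1/2$ to which the lemma applies. The lemma and (A) give (3).

**The flux is at most 1/4.** This is the usual bottleneck argument, included for completeness. Fix $c>1$ and $N\ge1$. In the original environment, choose $a$ with $a+N<0$ and $\alpha(a),\dots,\alpha(a+N)\le c$.

In (1), keep only the equations with $a\le i\le a+N$ and $x_j\le a$. Replace their $s_i$ by $1/c$, and set all other arrival times to zero. This can only decrease the arrival times. The remaining equations describe the open TASEP of (B) on $\{a+1,\dots,a+N\}$, started empty and run at speed $c$. By the ergodic theorem for finite Markov chains, particles leave it at asymptotic rate $cq_N$ almost surely.

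Since $T_n\ge T(a+N+1,n)$, we get $\liminf T_n/n\ge1/(cq_N)$ almost surely. Letting $N\to\infty$ and $c\downarrow1$ along sequences gives
$$\liminf_{n\to\infty}T_n/n\ge4\qquad\text{almost surely.} \tag{4}$$

**Conclusion.** By (4) and bounded convergence, $\mathbb E(4-T_n/n)^+\to0$. Together with (3), this gives
$$\mathbb E|T_n/n-4|=(\mathbb E T_n/n-4)+2\,\mathbb E(4-T_n/n)^+\longrightarrow0 .$$
Hence $J(t)/t\to1/4$ in probability. Undoing the rescaling of time gives $f(\rho)=r/4$. ∎

## References

1. C. Bahadoran and T. Bodineau, Quantitative estimates for the flux of TASEP with dilute site disorder, *Electron. J. Probab.* 23 (2018), no. 44. arXiv:1602.06718.
2. J. van den Berg and H. Kesten, Inequalities for the time constant in first-passage percolation, *Ann. Appl. Probab.* 3 (1993), 56–80.
3. B. Derrida, E. Domany and D. Mukamel, An exact solution of a one-dimensional asymmetric exclusion model with open boundaries, *J. Stat. Phys.* 69 (1992), 667–687.
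4. J. Krug, Phase separation in disordered exclusion models, *Braz. J. Phys.* 30 (2000), 97–104.
5. W. G. Madow, On the theory of systematic sampling, II, *Ann. Math. Statist.* 20 (1949), 333–354.
6. S.-C. Niu, On the comparison of waiting times in tandem queues, *J. Appl. Probab.* 18 (1981), 707–714.
7. H. Rost, Non-equilibrium behaviour of a many particle process: density profile and local equilibria, *Z. Wahrsch. Verw. Gebiete* 58 (1981), 41–53.
8. T. Seppäläinen, Existence of hydrodynamics for the totally asymmetric simple K-exclusion process, *Ann. Probab.* 27 (1999), 361–415.
9. T. Seppäläinen, Hydrodynamic profiles for the totally asymmetric exclusion process with a slow bond, *J. Stat. Phys.* 102 (2001), 69–96. arXiv:math/0003049.
10. A. Sly, Note on the flux for TASEP with general disorder, arXiv:1609.06589 (2016).
11. G. Tripathy and M. Barma, Driven lattice gases with quenched disorder: exact results and different macroscopic regimes, *Phys. Rev. E* 58 (1998), 1911–1926.
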